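\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, colorlinks, plainpages]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ldens}{\underline{\mathrm{dens}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of universality]
{A short proof of the universality of general Dirichlet series with respect to translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

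\begin{abstract}
Bayart's universality theorem for general Dirichlet series is derived from one
weighted second moment computation. The proof needs no regularity or separation
of the frequency.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Universality with respect to translations}

Let $(\lambda_n)_{n\geq1}$ be a \emph{frequency}, so that
$0\leq\lambda_1<\lambda_2<\cdots$ and $\lambda_n\to+\infty$, and consider a general
Dirichlet series $D(s)=\sum_{n\geq 1}a_ne^{-\lambda_ns}$ with complex coefficients.
We write $\sigma_c(D)$, $\sigma_a(D)$ and $\sigma_2(D)$ for the infimum of the real
numbers $\sigma$ at which, respectively,
$$\sum_n a_ne^{-\lambda_n\sigma},\qquad \sum_n|a_n|e^{-\lambda_n\sigma},\qquad
\sum_n|a_n|^2e^{-2\lambda_n\sigma}$$
converges. The lower density of a measurable set $E\subset\RR_+$ is
$\ldens(E)=\liminf_{T\to+\infty}T^{-1}\mathrm{meas}(E\cap[0,T])$. The series $D$ is
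\emph{strongly universal} in a vertical strip $\Omega$ when the following holds.
\begin{quote}
Whenever $K\subset\Omega$ is compact with $\CC\setminus K$ connected, $f$ is
continuous on $K$ and holomorphic in its interior, and $\veps>0$, one has
$$\ldens\Big\{\tau>0:\ \sup_{s\in K}|D(s+i\tau)-f(s)|<\veps\Big\}>0.$$
\end{quote}

Voronin \cite{Vor} discovered this phenomenon, for zero-free targets $f$, in the
Riemann zeta function; the later history is surveyed in \cite{Mat}. For general
Dirichlet series, Laurin\v{c}ikas, Schwarz and Steuding \cite{LSS} gave a criterion
whose hypotheses include a mean square bound for $D$. Bayart then found one which
can be read off from the coefficients and the frequency. It is the main theorem
of \cite{Bay}.

\begin{theorem}[Bayart]\label{thm:bayart}
Let $D(s)=\sum_{n\geq1}a_ne^{-\lambda_ns}$ with $a_n=\rho(n)e^{i\omega n}$ and
$\lambda_n=\lambda(n)$, and let $\sigma_0\in\RR$. Suppose that
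\begin{enumerate}[(i)]
\item $\sigma_2(D)\leq\sigma_0<\sigma_a(D)$;
\item $\omega\in\RR\setminus2\pi\ZZ$ and $\rho\geq0$;
\item $\rho$ and $\lambda$ are nonnegative and of class $\mathcal C^2$ on
$[1,+\infty)$, $\lambda$ increases to $+\infty$, and $\lambda'$ is nonincreasing
with limit $0$;
\item $\rho e^{-\sigma\lambda}$ is a nonincreasing function whenever $\sigma>\sigma_0$;
\item each pair $\alpha,\beta>0$ admits a constant $C>0$ with
$$\sum_{\lambda_n\in[x,x+\alpha/x^2]}|a_n|\geq Ce^{(\sigma_a(D)-\beta)x}
\quad\text{for all large }x;$$
\item the $\lambda_n$ are linearly independent over $\QQ$.
\end{enumerate}
Then $D$ is strongly universal in $\{\sigma_0<\re s<\sigma_a(D)\}$.
\end{theorem}

Our purpose is to give a short proof of this theorem. We isolate what the argument
uses in the next statement, from which Theorem \ref{thm:bayart} follows in a few
lines. For a convergent series $\sum_nc_n$, put
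$$c_n^*=\sup_{k\geq n}|c_n+c_{n+1}+\dots+c_k|.$$

\begin{theorem}\label{thm:main}
Let $D(s)=\sum_{n\geq1}a_ne^{-\lambda_ns}$, let $u<v$ be real numbers and set
$c_n=a_ne^{-\lambda_nu}$. Suppose that
\begin{enumerate}[(A)]
\item $\sum_nc_n$ converges and $\sum_n|c_n|\,c_n^*<+\infty$;
\item for every $\delta>0$,
$$\liminf_{x\to+\infty}\sum_{\lambda_n\in[x,x+\delta]}|a_n|e^{-\lambda_nv}>0;$$
\item the $\lambda_n$ are linearly independent over $\QQ$.
\end{enumerate}
Then $D$ is strongly universal in $\{u<\re s<v\}$.
\end{theorem}

In particular, the smoothness assumptions and the conditions on $\lambda'$ in (iii)
can be dropped, and the shrinking intervals in (v) can be replaced by intervals of
fixed length. We also get the following result, which Bayart and Kouroupis
\cite[Theorem 1.1]{BK} proved under an additional separation condition on the
frequency, called (WLC).

\begin{corollary}\label{cor:bk}
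If $\sigma_c(D)<\sigma_a(D)<+\infty$ and $D$ satisfies {\rm(v)} and {\rm(vi)}, then
$D$ is strongly universal in $\{(\sigma_c(D)+\sigma_a(D))/2<\re s<\sigma_a(D)\}$.
\end{corollary}

The rearrangement theorem of \cite{Bay} is not considered here; it is observed in
\cite[Section 2]{BK} that it fails as stated.

\subsection{Comparison with earlier proofs}

The proof in \cite{Bay} follows Bagchi's probabilistic scheme \cite{Bag} and has
three parts. First, the mean square of $D$ is bounded by van der Corput's method and
the Montgomery--Vaughan inequality. Second, a limit theorem of Duy \cite{Duy} shows
that the translates of $D$ converge in distribution to a random Dirichlet series.
Third, the support of the limit law is determined. This takes a theorem on supports
of random series, a denseness theorem of Pecherski\u{\i} type, a lower bound for
Laplace transforms and Markov's polynomial inequality. The only other route known to
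us is that of \cite{BK}. It replaces the first part by an extension of Landau's mean
value theorem and takes the other two from \cite{Bay}.

None of these results is used below. The mean square is bounded by one Fourier
transform and Abel's inequality (Lemma \ref{lem:mean}). The bound applies to the
tails of $D$, uniformly in the length of the average, so no limit theorem is needed.
We then average $\|D(\cdot+i\tau)-f\|^2$ against a finite product of Poisson kernels.
Under this weight, $e^{-i\lambda_n\tau}$ can be given any mean $w_n$ in the open unit
disc. It is therefore enough to approximate $f$ by sums
$\sum w_na_ne^{-\lambda_ns}$ with $|w_n|<1$, and these form a convex set. Unimodular
coefficients never have to be constructed.

The individual devices have precedents. Bounding a mean square by means of a positive
kernel is the principle of Gallagher's lemma \cite{Gal}, and a mean value theorem
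without separation, for positive coefficients, is due to Broucke and Hilberdink
\cite{BH}. The separation argument in Lemma \ref{lem:dense} is the easy half of
Pecherski\u{\i}'s theorem (see \cite[Section 3.3]{And}), and its reduction to a
question on functions of exponential type goes back to \cite{Bag}. The first half of
the proof of Lemma \ref{lem:unique} establishes a simple case of theorems of
Cartwright and of Duffin and Schaeffer \cite{DS}. Weights which are products of
positive kernels occur in Bohr and Jessen's proof of Kronecker's theorem \cite{BJ} and
are akin to the resonators of \cite{Sou}. The change of measure by Poisson kernels on
the polytorus is used, for another purpose, in \cite{Per}.

\subsection{Organisation of the paper}

Section \ref{sec:lemmas} lists the classical facts we rely on and proves two lemmas.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section
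\ref{sec:applications} we deduce Theorem \ref{thm:bayart} and Corollary \ref{cor:bk},
and give two examples.

\section{Useful results}\label{sec:lemmas}

Summation by parts gives Abel's inequality: if $\theta_n\geq\dots\geq\theta_k\geq0$, then
$$\Big|\sum_{m=n}^kc_m\theta_m\Big|\leq\theta_n\max_{n\leq j\leq k}\Big|\sum_{m=n}^jc_m\Big|.$$
It also shows that a Dirichlet series which converges at $u\in\RR$ converges locally
uniformly in $\{\re s>u\}$ (see \cite[Chapter II]{HR}). Beyond basic complex analysis
and Hilbert space theory, we use three classical theorems.

\begin{itemize}
\item \emph{Mergelyan} \cite[Theorem 20.5]{Rud}. If $K$ is compact and $\CC\setminus K$
is connected, every function continuous on $K$ and holomorphic in its interior is a
uniform limit on $K$ of polynomials.
\item \emph{Paley--Wiener} \cite[Theorem 19.3]{Rud}. If an entire function of
exponential type is square integrable on $\RR$, its Fourier transform has compact
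support.
\item \emph{Kronecker--Weyl} \cite{Wey}. Let $\TT$ be the unit circle. If
$\lambda_1,\dots,\lambda_L$ are linearly independent over $\QQ$ and $\Phi$ is
continuous on $\TT^L$, then
$\frac1T\int_0^T\Phi(e^{-i\lambda_1\tau},\dots,e^{-i\lambda_L\tau})\,d\tau$ tends, as
$T\to+\infty$, to the integral of $\Phi$ for the normalized Haar measure.
\end{itemize}

The first lemma holds for every frequency.

\begin{lemma}\label{lem:mean}
Let $\sum_nc_n$ be convergent. For all $\sigma>0$, $T>0$ and $L\geq0$,
$$\frac1T\int_{-T}^T\Big|\sum_{n>L}c_ne^{-\lambda_n(\sigma+it)}\Big|^2dt
\leq4\pi\sum_{n>L}|c_n|\,c_n^*.$$
\end{lemma}

\begin{proof}
By locally uniform convergence, it suffices to treat the finite sums
$P(t)=\sum_{L<n\leq N}d_ne^{-i\lambda_nt}$, where $d_n=c_ne^{-\lambda_n\sigma}$. The
function $T/(\pi(T^2+t^2))$ is at least $1/(2\pi T)$ on $[-T,T]$, and its Fourier
transform is $e^{-T|\xi|}$. Hence
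\begin{align*}
\frac1{2\pi T}\int_{-T}^T|P(t)|^2dt
&\leq\sum_{L<m,n\leq N}d_m\overline{d_n}\,e^{-T|\lambda_m-\lambda_n|}\\
&\leq2\sum_{L<n\leq N}|d_n|\,\Big|\sum_{m=n}^Nc_m\,
e^{-\lambda_m\sigma-T(\lambda_m-\lambda_n)}\Big|.
\end{align*}
In the inner sum, the factors multiplying $c_m$ lie in $[0,1]$ and decrease with $m$.
By Abel's inequality that sum has modulus at most $c_n^*$. Finally, $|d_n|\leq|c_n|$.
\end{proof}

The second lemma is a uniqueness statement.

\begin{lemma}\label{lem:unique}
Let $G$ be an entire function of exponential type. Suppose that, as $x\to+\infty$,
one has $G(-x)=O(e^{-\gamma x})$ for some $\gamma>0$, and $\min_{[x,x+\delta]}|G|\to0$
for every $\delta>0$. Then $G=0$.
\end{lemma}

\begin{proof}
We first show that $G$ is bounded on $[0,+\infty)$. Take $C,R>0$ with
$|G(z)|\leq Ce^{R|z|}$ on $\CC$. Put $\delta=e^{-2R}/2$ and take $x_0\geq2$ such that
$\min_{[x,x+\delta]}|G|\leq1$ for $x\geq x_0$. For $\eta>0$, set
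$$G_\eta(z)=G(z)e^{-\eta z^2},\qquad
A=\max\Big(C,\ \sup_{x\geq0}|G_\eta(x)|\Big)<+\infty.$$
In the sector $0\leq\arg z\leq\pi/6$ we have $\re(z^2)\geq|z|^2/2$, so
$G_\eta(z)e^{2iRz}$ tends to $0$ at infinity. Its modulus is at most $A$ on both
edges, since $|z|=2\im z$ on the upper one. The maximum principle, applied in this
sector and symmetrically in its conjugate, gives
$$|G_\eta(z)|\leq Ae^{2R|\im z|}\qquad(|\arg z|\leq\pi/6).$$
Cauchy's estimate on discs of radius $1$ yields $|G_\eta'(x)|\leq Ae^{2R}$ for
$x\geq2$. Therefore $|G_\eta(x)|\leq1+\delta Ae^{2R}=1+A/2$ for $x\geq x_0$, while
$|G_\eta|\leq Ce^{Rx_0}$ on $[0,x_0]$. It follows that $A\leq\max(2,Ce^{Rx_0})$. This
bound does not depend on $\eta$, and we let $\eta\to0$.

Now $G(z)e^{-\gamma z/2}$ has exponential type and is $O(e^{-\gamma|x|/2})$ on the
whole real line. Its Fourier transform is thus holomorphic in a strip around $\RR$.
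By the Paley--Wiener theorem it has compact support in $\RR$. So it vanishes
identically, and so does $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $K$, $f$ and $\veps$ be given. By Mergelyan's theorem we may assume that $f$ is a
polynomial. Choose an open rectangle $U\supset K$ with
$\overline U\subset\{u<\re s<v\}$, and let $|U|$ be its area. Let $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(U)$, for the area
measure $dA$. By the mean value property there is $\kappa>0$ such that
$\sup_K|g|\leq\kappa\|g\|$ for all $g$ holomorphic in $U$. Put $\eta=\veps/(3\kappa)$
and $D^\tau=D(\cdot+i\tau)$. It is enough to prove that
$$E=\{\tau>0:\ \|D^\tau-f\|<3\eta\}$$
has positive lower density. Write $f_n(s)=a_ne^{-\lambda_ns}$. Since
$\|f_n\|^2\leq|U|\,|c_n|^2$ and $|c_n|\leq c_n^*$, assumption (A) gives
$\sum_n\|f_n\|^2<+\infty$.

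\begin{lemma}\label{lem:dense}
For each $M\geq1$, every entire function $g$ is a limit in $L^2(U)$ of finite sums
$\sum_{n>M}w_nf_n$ with $|w_n|<1$.
\end{lemma}

\begin{proof}
These sums form a convex set $\mathcal C$. If $g$ is not in its closure, there is
$\phi\in L^2(U)$ such that
\begin{equation}\label{eq:separation}
\sum_{n>M}|\langle f_n,\phi\rangle|=\sup_{h\in\mathcal C}\re\langle h,\phi\rangle
<\re\langle g,\phi\rangle.
\end{equation}
The function
$$G(z)=\int_Ue^{(v-s)z}\,\overline{\phi(s)}\,dA(s)$$
is entire of exponential type, and $G(-x)=O(e^{-\gamma x})$ as $x\to+\infty$, with
$\gamma=v-\sup_U\re s>0$. Moreover
$\langle f_n,\phi\rangle=a_ne^{-\lambda_nv}G(\lambda_n)$. Hence, for every $\delta>0$,
$$\Big(\min_{[x,x+\delta]}|G|\Big)\sum_{\lambda_n\in[x,x+\delta]}|a_n|e^{-\lambda_nv}
\leq\sum_{\lambda_n\geq x}|\langle f_n,\phi\rangle|,$$
and the right side tends to $0$ as $x\to+\infty$ by \eqref{eq:separation}. By (B) and
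Lemma \ref{lem:unique}, $G=0$. Thus $\langle(v-s)^k,\phi\rangle=G^{(k)}(0)=0$ for all
$k\geq0$. Expanding $g$ in its Taylor series at $v$, we get
$\langle g,\phi\rangle=0$, which contradicts \eqref{eq:separation}.
\end{proof}

\noindent\emph{The weight.}
Choose $M$, and then $r\in(0,1)$, so that
\begin{equation}\label{eq:variance}
(1-r^2)\sum_{n\leq M}\|f_n\|^2+\sum_{n>M}\|f_n\|^2<\eta^2.
\end{equation}
Put $w_n=r$ for $n\leq M$. Lemma \ref{lem:dense}, applied to
$g=f-r\sum_{n\leq M}f_n$, provides $N>M$ and $w_{M+1},\dots,w_N$ in the open unit disc
with
\begin{equation}\label{eq:mean}
\Big\|\sum_{n\leq N}w_nf_n-f\Big\|<\eta.
\end{equation}
Put $w_n=0$ for $n>N$. For $|w|<1$, the Poisson kernel $p_w(z)=(1-|w|^2)/|z-w|^2$ is a
continuous probability density on $\TT$. Under it, $z$ has mean $w$, and hence
variance $1-|w|^2$. Note that $p_0=1$. We define
$$W(\tau)=\prod_{n\leq N}p_{w_n}(e^{-i\lambda_n\tau}),\qquad
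B=\sup_{\tau\in\RR}W(\tau)<+\infty.$$
By (C) and the Kronecker--Weyl theorem, $\frac1T\int_0^TW\to1$.

\medskip
\noindent\emph{The partial sums.}
For $L\geq N$, let $D_L^\tau=\sum_{n\leq L}e^{-i\lambda_n\tau}f_n$, and let
$Z_1,\dots,Z_L$ be independent $\TT$-valued random variables with densities
$p_{w_1},\dots,p_{w_L}$. The Kronecker--Weyl theorem gives
\begin{equation}\label{eq:head}
\begin{aligned}
\lim_{T\to+\infty}\frac1T\int_0^T&W(\tau)\|D_L^\tau-f\|^2d\tau
=\mathbb E\,\Big\|\sum_{n\leq L}Z_nf_n-f\Big\|^2\\
&=\Big\|\sum_{n\leq N}w_nf_n-f\Big\|^2+\sum_{n\leq L}(1-|w_n|^2)\|f_n\|^2<2\eta^2,
\end{aligned}
\end{equation}
by \eqref{eq:mean} and \eqref{eq:variance}.

\medskip
\noindent\emph{The tail.}
Let $T\geq\sup_U|\im s|$ and $s\in U$. When $\tau\in[0,T]$, the imaginary part of
$s+i\tau$ lies in $[-2T,2T]$. We apply Lemma \ref{lem:mean} with $\sigma=\re s-u$ and
with $2T$ in place of $T$, then integrate over $s\in U$, and obtain
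\begin{equation}\label{eq:tail}
\frac1T\int_0^TW(\tau)\|D^\tau-D_L^\tau\|^2d\tau\leq8\pi B|U|\sum_{n>L}|c_n|\,c_n^*.
\end{equation}
As $B$ does not depend on $L$, assumption (A) lets us fix $L\geq N$ for which the
right side is less than $\eta^2$.

\medskip
\noindent\emph{Conclusion.}
From \eqref{eq:head}, \eqref{eq:tail} and $\|g+h\|^2\leq2\|g\|^2+2\|h\|^2$,
$$\limsup_{T\to+\infty}\frac1T\int_0^TW(\tau)\|D^\tau-f\|^2d\tau\leq6\eta^2.$$
For every $\tau>0$ we have
$$B\,\mathbf 1_E(\tau)\geq W(\tau)\Big(1-\frac{\|D^\tau-f\|^2}{9\eta^2}\Big).$$
Averaging over $[0,T]$ gives $B\,\ldens(E)\geq1-\frac69=\frac13$. \qed

\section{Applications and examples}\label{sec:applications}

\subsection{Proofs of Theorem \ref{thm:bayart} and Corollary \ref{cor:bk}}

In both statements, a compact subset of the strip lies in $\{u<\re s<v\}$ for some
$u<v$ which themselves belong to the strip. So it suffices to check the assumptions of
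Theorem \ref{thm:main} for such $u$ and $v$.

Assumption (C) is (vi). For (B), use (v) with $\alpha=1$ and $\beta=\sigma_a(D)-v$.
For large $x$, the interval $[x,x+\delta]$ contains $[x,x+1/x^2]$, so the sum in (B)
is at least $e^{-vx-|v|\delta}\cdot Ce^{vx}=Ce^{-|v|\delta}$. Only (A) remains.

\begin{proof}[Proof of Theorem \ref{thm:bayart}]
We have $c_n=e^{i\omega n}|c_n|$ by (ii). Since $u>\sigma_0$, the sequence $(|c_n|)$
is nonincreasing by (iv) and square summable by (i). The geometric sums
$\sum_{m=n}^ke^{i\omega m}$ have modulus at most $1/|\sin(\omega/2)|$, so Abel's
inequality gives
$$\sup_{k\geq n}|c_n+\dots+c_k|\leq\frac{|c_n|}{|\sin(\omega/2)|}.$$
Thus $\sum_nc_n$ converges, by Cauchy's criterion, and $\sum_n|c_n|c_n^*<+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bk}]
Since $u>\sigma_c(D)$, the series $\sum_nc_n$ converges. Choose $\sigma_1$ with
$\sigma_c(D)<\sigma_1<2u-\sigma_a(D)$; then $\sigma_1<u$. The partial sums of
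$D(\sigma_1)$ are bounded, so Abel's inequality gives
$c_n^*\leq C'e^{-\lambda_n(u-\sigma_1)}$ for some constant $C'$. As
$2u-\sigma_1>\sigma_a(D)$,
\[\sum_n|c_n|c_n^*\leq C'\sum_n|a_n|e^{-\lambda_n(2u-\sigma_1)}<+\infty.\qedhere\]
\end{proof}

\subsection{Examples}

The first example was asked about in \cite{Bay} and settled in \cite{BK}. With
Theorem \ref{thm:main}, it needs only the prime number theorem without error term.

\begin{example}
Let $(p_n)$ be the sequence of primes. The series $\sum_n(-1)^np_n^{-s}$ is strongly
universal in $\{1/2<\re s<1\}$. Indeed, let $1/2<u<v<1$. Then $c_n^*\leq p_n^{-u}$,
which gives (A). The interval $[e^x,e^{x+\delta}]$ contains asymptotically
$(e^\delta-1)e^x/x$ primes, which gives (B). Unique factorization gives (C).
\end{example}

The second example shows that it is not enough to assume (B) for one value of $\delta$.

\begin{example}
Form a $\QQ$-linearly independent frequency by choosing $\lceil e^k\rceil$ points in
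$[k,k+e^{-2k}]$ for each integer $k\geq1$, and let $a_n=(-1)^n$. For $1/2<u<v<1$,
assumptions (A) and (C) hold, and so does the inequality in (B) for $\delta=2$.
However, in the strip $\{u<\re s<v\}$,
$$|D(s+2\pi i)-D(s)|\leq2\pi\sum_{k\geq1}\lceil e^k\rceil e^{-2k}<+\infty.$$
For large $R$, the translates of $D$ therefore cannot approximate $s\mapsto Rs$ on a
vertical segment of length $2\pi$.
\end{example}

Assumption (B) enters the proof only through Lemma \ref{lem:dense}. This suggests the
following problem.

\begin{question}
Under (A) and (C), which condition on the distribution of the masses $|a_n|$ at the
points $\lambda_n$ is necessary and sufficient for strong universality in
$\{u<\re s<v\}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{And}
J.~Andersson, \emph{On a problem of Ramachandra and approximation of functions by
Dirichlet polynomials with bounded coefficients}, arXiv:1207.4624.

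\bibitem{Bag}
B.~Bagchi, \emph{The statistical behaviour and universality properties of the Riemann
zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical
Institute, Calcutta, 1981.

\bibitem{Bay}
F.~Bayart, \emph{Universality of general Dirichlet series with respect to translations
and rearrangements}, Ark. Mat. \textbf{61} (2023), 19--39; arXiv:2205.05954.

\bibitem{BK}
F.~Bayart and A.~Kouroupis, \emph{On universality of general Dirichlet series},
Constr. Approx. (2026); arXiv:2402.00656.

\bibitem{BJ}
H.~Bohr and B.~Jessen, \emph{One more proof of Kronecker's theorem}, J. London Math.
Soc. \textbf{7} (1932), 274--275.

\bibitem{BH}
F.~Broucke and T.~Hilberdink, \emph{A mean value theorem for general Dirichlet series},
arXiv:2409.06301.

\bibitem{DS}
R.~J. Duffin and A.~C. Schaeffer, \emph{Power series with bounded coefficients},
Amer. J. Math. \textbf{67} (1945), 141--154.

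\bibitem{Duy}
T.~K. Duy, \emph{Remarks on value distributions of general Dirichlet series}, RIMS
K\^oky\^uroku Bessatsu \textbf{B34} (2012), 49--68.

\bibitem{Gal}
P.~X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math.
\textbf{11} (1970), 329--339.

\bibitem{HR}
G.~H. Hardy and M.~Riesz, \emph{The general theory of Dirichlet's series}, Cambridge
University Press, 1915.

\bibitem{LSS}
A.~Laurin\v{c}ikas, W.~Schwarz and J.~Steuding, \emph{The universality of general
Dirichlet series}, Analysis \textbf{23} (2003), 13--26.

\bibitem{Mat}
K.~Matsumoto, \emph{A survey on the theory of universality for zeta and
$L$-functions}, in: Number Theory: Plowing and Starring through High Wave Forms,
World Scientific, 2015, pp.~95--144.

\bibitem{Per}
K.-M. Perfekt, \emph{A Fej\'er--Riesz inequality for Dirichlet series},
arXiv:2609.03855.

\bibitem{Rud}
W.~Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

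\bibitem{Sou}
K.~Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann.
\textbf{342} (2008), 467--486.

\bibitem{Vor}
S.~M. Voronin, \emph{A theorem on the ``universality'' of the Riemann zeta function},
Math. USSR-Izv. \textbf{9} (1975), 443--453.

\bibitem{Wey}
H.~Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann.
\textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
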